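\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\title[Algebraicity and transcendence of Schottky groups]{Algebraicity and transcendence of Schottky groups in positive characteristic}
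\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Mumford curve in characteristic $p$ which is defined over a global field. We ask when its Schottky group is defined over a global field too. We prove that an absolutely irreducible representation of the Schottky group with algebraic entries comes from an algebraic $\tau$-sheaf if and only if its stratified bundle is defined over a global field and has solutions of subquadratic height. This gives the analogue of Simpson's standard conjecture on such curves whenever the solutions are $G$-functions. We then consider superelliptic curves of degree $q+1$, with $q$ a power of $p$, whose branch points form $n$ pairs in distinct residue classes. We give a rational iteration leading from the branch points to the fixed points of the uniformizing group, and we deduce a theorem of Mahler--Manin type: under explicit conditions on the clusters, the branch points and the fixed points cannot both be algebraic.
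\end{abstract}

\maketitle

\section{Introduction} \label{sec 1}

A split degenerate curve can be specified either by an equation or by a Schottky group. For a superelliptic curve these descriptions amount to two finite subsets of the projective line: the branch points of the curve, and the fixed points of finite-order generators of a discontinuous group. Our subject is the arithmetic of the passage from one description to the other.

\subsection{Mumford curves and representations of Schottky groups} \label{sec 1 setup}

Let $k$ be a finite field of characteristic $p$, and let $K = k((t))$, with valuation $v$ and absolute value $|\cdot| = e^{-v(\cdot)}$. Unless another base field is named, \emph{algebraic} means algebraic over $k(t)$. The letter $F$ denotes a subfield of $K$ which is finite over $k(t)$. To \emph{enlarge $F$} means to replace it by a finite extension and $K$ by a completion of that extension, and to choose $k$ and $t$ anew.

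Let $X/F$ be a smooth projective curve of genus $g \geq 2$ with split degenerate reduction over $K$. By Mumford's theorem \cite{Mum, GvdP}, its analytification is a quotient $\Omega/\Gamma$, where $\Gamma < \PGL_2(K)$ is a Schottky group and $\Omega \subset \proj^1_K$ is its set of ordinary points. A representation $\rho : \Gamma \to \GL_r(K)$ determines a vector bundle $V_\rho$ on $X_K$, whose sections are the vector-valued functions on $\Omega$ satisfying $f(\gamma z) = \rho(\gamma) f(z)$. This bundle is \emph{stratified}, which is the substitute in characteristic $p$ for having a flat connection; see \cite[\S4]{vdP}.

We use the stratification only through its local solutions. Choose $P_0 \in X(F)$, a point $z_0 \in \Omega$ above it, a local parameter $x \in F(X)$ at $P_0$, and a frame of $V_\rho$ near $P_0$. The frame corresponds to a matrix $\Psi$ of equivariant meromorphic functions on $\Omega$, and we set
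\begin{equation} \label{eq Y}
Y = \Psi(z_0)^{-1}\Psi = I + \sum_{i \geq 1} Y_i x^i \in \GL_r(K[[x]]).
\end{equation}
The columns of $Y^{-1}$ are the horizontal sections, written in the chosen frame. If the $Y_i$ have entries in $F$, we write $h_N(Y)$ for the logarithmic height of the projective point formed by all entries of $I, Y_1, \dots, Y_N$. We call $Y$ a matrix of \emph{$G$-functions} if $h_N(Y) = O(N)$.

\begin{dfn} \label{dfn de Rham}
We say that $\rho$ has \emph{subquadratic height} if, after enlarging $F$, the bundle $V_\rho$ comes from a bundle $V$ on $X/F$, and some point $P_0$, parameter $x$, and frame of $V$ give $Y \in \GL_r(F[[x]])$ with $h_N(Y) = o(N^2)$.
\end{dfn}

Now suppose that $\rho$ takes values in $\GL_r(F)$. Let $S$ be the smooth projective curve over $k$ with function field $F$, and write $F(S)$ for the function field of $S_F$. Regarding the entries of $\rho$ as functions on $S$, we obtain a family of representations $\rho_s$. It defines an analytic family $\cV$ of vector bundles on $X$ (see \S\ref{sec 2 family}).

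\begin{dfn} \label{dfn motivic}
A representation $\rho$ with algebraic entries is \emph{motivic} if, after enlarging $F$, the generic member of $\cV$ comes from a vector bundle on $X_{F(S)}$.
\end{dfn}

Such a bundle is automatically a $\tau$-sheaf, the structure underlying a family of Anderson $t$-motives \cite{And, BH}. Its \'etale realizations recover almost all completions of $\rho$; see Remark \ref{rmk tau}.

\subsection{Our main results} \label{sec 1 results}

Yelton \cite{Yel1} gave an algorithm which decides whether a finite set is the set of fixed points belonging to a split degenerate superelliptic curve of prime degree. In \cite{Yel2} he compared its cluster data with that of the branch points. Van der Put and Top \cite{vdPT} showed that for hyperelliptic curves the map from fixed points to branch points is an \'etale covering. This map is given by infinite products, and it is inverted numerically in \cite{Kad, KMMP}. We take up two questions which these works leave open.

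\begin{question} \label{q algebraic}
When are a Mumford curve and its Schottky group both algebraic?
\end{question}

\begin{question} \label{q explicit}
Is there a formula for the fixed points in terms of the branch points?
\end{question}

In genus $1$ the answer to Question \ref{q algebraic} is ``never''. This is the Mahler--Manin conjecture, proved by Voloch \cite{Vol} in characteristic $p$ and by Barr\'e-Sirieix, Diaz, Gramain, and Philibert \cite{BDGP} in characteristic $0$. In higher genus the answer cannot be the same, as modular curves attached to quaternion algebras show. Over the complex numbers, Simpson's \emph{standard conjecture} \cite{Sim} predicts that a local system comes from geometry if both its monodromy and its connection are algebraic. Our first result is a counterpart for all Mumford curves in characteristic $p$ and all ranks.

\begin{itemize}
\item \emph{An absolutely irreducible representation of $\Gamma$ with algebraic entries is motivic if and only if it has subquadratic height} (Theorem \ref{thm criterion}).
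\end{itemize}

Our other results concern the curves
\begin{equation} \label{eq curve}
y^{q+1} = \prod_{i=1}^n \frac{x - \alpha_i}{x - \beta_i},
\end{equation}
where $q \geq 3$ is a power of $p$ and the pairs $\{\alpha_i, \beta_i\} \subset k[[t]]$ occupy $n$ distinct residue classes. These curves have genus $(n-1)q$ and depend on $2n - 3$ moduli. We call $v(\beta_i - \alpha_i)$ the \emph{depth} of the $i$th pair.

\begin{itemize}
\item \emph{The fixed points are the limit of an explicit sequence of rational functions of the branch points} (Theorem \ref{thm algorithm}).
\item \emph{Suppose that $p > n \geq 3$, that the residue classes are $\ff_q$-rational, and that the depths are not all equal. If the branch points are algebraic, then the Schottky group is not conjugate to a group with algebraic entries} (Theorem \ref{thm transcendence}, which also covers many cases with $p \leq n$).
\end{itemize}

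The last statement involves no hypothesis on heights, and it fails for certain curves with equal depths (Example \ref{ex algebraic}). We know of no published transcendence theorem of this kind in genus at least $2$. The same curves show that the analogue of the Bombieri--Dwork conjecture \cite{Andre} is false here: a stratified bundle solved by $G$-functions need not be motivic (Corollary \ref{cor BD}).

We do not answer Question \ref{q algebraic} completely. We have not been able to remove the growth condition from Definition \ref{dfn de Rham}, and our methods say nothing in characteristic $0$.

\subsection{Outline of the paper} \label{sec 1 outline}

In \S\ref{sec 2} we construct the family $\cV$ and collect some tools. In \S\ref{sec 3} we show that the moduli of $\cV$ are meromorphic functions of $s$ of slow growth, that their Taylor coefficients have small height, and that any such function is rational. The last step is an argument of the type used by Borel and Dwork, and later by the Chudnovskys and Andr\'e; see \cite{Andre}. The use of a second variable comes from the theory of $t$-motives \cite{And, ABP}.

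In \S\ref{sec 4} we treat the curves (\ref{eq curve}) by applying Frobenius descent to the uniformizing bundle, in the spirit of Mochizuki's dormant indigenous bundles \cite{Moc}. What is special about degree $q+1$ is that each descent is an elementary transformation of parabolic bundles, and is therefore birational.

\section{Preliminaries on families of bundles} \label{sec 2}

In this section and the next, $\rho : \Gamma \to \GL_r(F)$ is absolutely irreducible. We use Eisenstein's theorem in two forms. First, an algebraic power series over a non-archimedean valued field has positive radius of convergence. Second, an algebraic Laurent series over $F$ has coefficients which are integral outside a finite set of places.

\subsection{The family attached to a representation} \label{sec 2 family}

Let $\Sigma \subset S$ be a finite set of closed points containing the place $v$, and write $S \smallsetminus \Sigma = \Spec A$. We take $\Sigma$ large enough that $A$ is \'etale over $k[t]$ and $\rho(\Gamma) \subset \GL_r(A)$, and we enlarge it when convenient. For $a \in A$, let $\deg a \geq 0$ be the largest order of a pole of $a$, and let $A_d$ be the space of elements of degree $\leq d$. Then $\dim_k A_d$ is a linear function of $d$ for large $d$, and $|v(a)| = O(\deg a)$ for $a \neq 0$.

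Let $\bS$ be the analytification of $\Spec(A \otimes_k K)$. Each $a \in A$ defines a function $a(s)$ on $\bS$, which must be distinguished from the constant $a \in K$. Fix $\xi \in A$ having a pole at every point of $\Sigma$. The connected affinoids
\[ \bS_\varrho = \{|\xi(s)| \leq e^\varrho\}, \qquad \varrho = 1, 2, \dots, \]
exhaust $\bS$, and $|a(s)| \leq e^{\varrho \deg a}$ on $\bS_\varrho$. We write $\|\cdot\|_\varrho$ for the supremum norm on $\bS_\varrho$.

The inclusion $A \subset K$ is a point $\theta \in \bS$, and $\delta := t(s) - t$ is a local parameter there. Fix $\varrho_0$ with $\theta \in \bS_{\varrho_0}$, and let $L$ be the field of meromorphic functions on $\bS_{\varrho_0}$. Expansion at $\theta$ gives inclusions
\[ F(S) \subset K(S) \subset L \subset K((\delta)). \]

Replacing each entry $a$ of $\rho$ by $a(s)$ gives a family $\rho_s$ with $\rho_\theta = \rho$, and hence a bundle $\cV$ on $X \times \bS$. By relative GAGA it is algebraic over the ring of functions of each $\bS_\varrho$. Its \emph{generic member} is the resulting bundle $\cV_L$ on $X_L$.

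\begin{lemma} \label{lemma stable}
The bundle $\cV_L$ is geometrically stable of degree $0$.
\end{lemma}

\begin{proof}
By Burnside's theorem, the reduction of $\rho$ modulo some maximal ideal of $A$ is absolutely irreducible. The corresponding member of $\cV$ is attached to a representation with finite image, so it becomes trivial on a finite \'etale Galois cover. It is therefore semistable of degree $0$. A subbundle of degree $0$ becomes constant on the cover, so it comes from a subrepresentation. Thus this member is stable, and stability is an open condition.
\end{proof}

\begin{rmk} \label{rmk tau}
Let $q_0 = \#k$. Let $\sigma$ be the endomorphism which raises functions on $X_K$ and on $\Omega$, including constants, to the power $q_0$ and which fixes each $a(s)$. Since $\sigma$ fixes $\rho_s$, there is a canonical isomorphism $\sigma^*\cV_L \cong \cV_L$. If $\cV_L$ comes from a bundle $M$ on $X_{F(S)}$, we therefore get an isomorphism $\tau : \sigma^* M \to M$. By Lemma \ref{lemma stable} it agrees with the canonical one up to a scalar in $L^\times$.

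The $\tau$-sheaf $(M, \tau)$ extends over almost every closed point $w$ of $S$, with $\tau$ invertible there. It then defines a $w$-adic representation of the \'etale fundamental group of $X/F$. Over $\bar K$ the scalar can be removed modulo each power of $w$ by Lang's theorem, so this representation is geometrically the $w$-adic completion of $\rho$.
\end{rmk}

\subsection{Fields of definition} \label{sec 2 descent}

\begin{lemma} \label{lemma descent}
The following hold.
\begin{enumerate}[(a)]
\item Let $F \subset L_1 \subset L_2$ be fields, and let $W$ be a vector bundle on $X_{L_2}$. Suppose that $W$ is generated by global sections whose expansions at an $L_1$-rational point, in some frame of the completed stalk, have coefficients in $L_1$. Then $W$ comes from a bundle on $X_{L_1}$.
\item A meromorphic function on $\bS$ which is algebraic over $K(S)$ lies in $K(S)$. If its expansion at $\theta$ lies in $F((\delta))$, then it lies in $F(S)$.
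\end{enumerate}
\end{lemma}

\begin{proof}
A rational function $f$ over $L_2$ whose expansion has coefficients in $L_1$ is defined over $L_1$. Indeed, the equation $f_1 = f f_0$, with $f_0, f_1$ in a large Riemann--Roch space, is a linear system with coefficients in $L_1$. We apply this to ratios of maximal minors of the given sections, which do not depend on the frame. It shows that the map to a Grassmannian which induces $W$ is defined over $L_1$, proving (a).

In (b) we may assume that the function is integral over $A \otimes_k K$, and hence holomorphic. It gives an analytic section of the finite cover defined by its minimal polynomial. The analytification of an integral curve is reduced and irreducible, so this cover has degree $1$. The last claim follows as in (a).
\end{proof}

\subsection{Taylor expansion with respect to $t$} \label{sec 2 taylor}

Let $\iota : K \to K[[\delta]]$ be the homomorphism $\varphi(t) \mapsto \varphi(t + \delta)$. Since $A$ is \'etale over $k[t]$, it maps $A$ into $A[[\delta]]$, and $\iota(a)$ is the expansion of $a(s)$ at $\theta$. There is a constant $C$ such that
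\begin{equation} \label{eq iota}
\text{the coefficient of } \delta^j \text{ in } \iota(a) \text{ has degree at most } \deg a + Cj.
\end{equation}
To see this, let $\pi \in F$ be a uniformizer at a point of $\Sigma$. The series $\iota(\pi)/\pi$ is algebraic with constant term $1$. Hence in each of its integer powers the coefficient of $\delta^j$ has a pole of order at most $Cj$. Modulo $\delta^{p^j}$ the map $\iota$ is linear over $p^j$th powers, so it extends continuously to the completion at $\pi$. Expanding $a$ in powers of $\pi$ now gives (\ref{eq iota}).

\section{A criterion for being motivic} \label{sec 3}

\begin{thm} \label{thm criterion}
An absolutely irreducible representation $\rho : \Gamma \to \GL_r(F)$ is motivic if and only if it has subquadratic height. In that case one can arrange that $h_N(Y) = O(N \log N)$.
\end{thm}

We prepare for the proof by showing that $\cV_L$ is defined over two quite different subfields of $K((\delta))$.

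\subsection{Growth in the parameter} \label{sec 3 growth}

Let $\cE$ be the ring of holomorphic functions $G$ on $\bS$ satisfying $\log \|G\|_\varrho \leq C\varrho^2$ for some $C$ and all $\varrho$.

\begin{lemma} \label{lemma growth}
After enlarging $F$, the bundle $\cV_L$ is defined over $\Frac \cE$.
\end{lemma}

\begin{proof}
We may assume that $\infty \in \Omega$ and that $\Gamma$ has a good fundamental domain over $K$ \cite[\S I.4]{GvdP}. This means that there are disjoint closed discs $D_i \not\ni \infty$ for $i = \pm 1, \dots, \pm g$, with corresponding open discs $D_i^\circ$, and generators $\gamma_i = \gamma_{-i}^{-1}$ which map $\proj^1 \smallsetminus D_{-i}^\circ$ onto $D_i$ and $\proj^1 \smallsetminus D_{-i}$ onto $D_i^\circ$.

Let $P_\infty \in X(K)$ be the image of $\infty$. By Lemma \ref{lemma stable}, the bundle $\cV_L(2g P_\infty)$ is globally generated. On $\proj^1 \smallsetminus \bigcup D_i^\circ$, a section has a Mittag-Leffler decomposition $f = f_0 + \sum_i f_i$. Here $f_0$ is a vector of polynomials of degree $\leq 2g$, and $f_i$ is holomorphic off $D_i^\circ$ and vanishes at $\infty$. Such a sum is a section exactly when $f = \rho_s(\gamma_i) f \circ \gamma_{-i}$ on each circle $D_i \smallsetminus D_i^\circ$. Comparing principal parts gives
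\begin{equation} \label{eq transfer}
f_i = \rho_s(\gamma_i) \big[ (f - f_{-i}) \circ \gamma_{-i} - (f - f_{-i})(\gamma_{-i}\infty) \big].
\end{equation}
If (\ref{eq transfer}) holds for $i$ and $-i$, then $f - \rho_s(\gamma_i) f \circ \gamma_{-i}$ extends holomorphically to both sides of the circle and so is constant. Thus only $gr$ further linear conditions remain.

The system (\ref{eq transfer}) has the form $(1 - \mathcal{L}_s)\big((f_i)_i\big) = \mathcal{L}'_s f_0$. Give the functions off $D_i^\circ$ which vanish at $\infty$ the orthonormal basis of normalized powers $(z - \gamma_i\infty)^{-j}$, $j \geq 1$. The function $f - f_{-i}$ is holomorphic and bounded on a fixed disc strictly larger than $D_{-i}$. Hence on $\bS_\varrho$, the $2gr$ rows of $\mathcal{L}_s$ with index $j$ have norm at most $e^{C\varrho - cj}$, for constants $C, c > 0$.

A product of the norms of $N$ distinct rows is therefore at most $e^{CN\varrho - c'N^2} \leq e^{C'\varrho^2}$. Such products bound the terms of the Fredholm determinant $\Delta = \det(1 - \mathcal{L}_s)$ and of the Fredholm resolvent $\Delta \cdot (1 - \mathcal{L}_s)^{-1}$; see \cite{Ser}. So $\Delta \in \cE$, and the resolvent obeys the same bound. Also $\Delta \neq 0$, because $\mathcal{L}_s$ has norm $< 1$ wherever $|\xi(s)| \leq 1$.

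After solving (\ref{eq transfer}) for the $f_i$, we are left with a finite linear system for $f_0$ with coefficients in $\cE[1/\Delta]$. So $H^0(\cV_L(2gP_\infty))$ has a basis whose Laurent coefficients at $\infty$ lie in $\cE$, and Lemma \ref{lemma descent}(a) applies.
\end{proof}

\subsection{Heights in the parameter} \label{sec 3 heights}

In this subsection and the next, we assume that $\rho$ has subquadratic height, with $V, P_0, x, Y$ as in Definition \ref{dfn de Rham}.

Let $\cR$ be the polynomial ring over $A$ in the entries of generic $r \times r$ matrices $y_1, y_2, \dots$, and give the entries of $y_i$ weight $i$. Let $\cR_d$ be spanned over $k$ by the products of an element $a \in A$ with a monomial of weight at most $d - \deg a$. Thus $\cR_d = 0$ for $d < 0$. The series $\sum c_j \delta^j$ with $c_j \in \cR_{O(j+1)}$ form a ring. Let $\cB \subset F[[\delta]]$ be its image under the substitution $y_i \mapsto \iota(Y_i)$, which is the identity on $A$.

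\begin{lemma} \label{lemma denominators}
Let finitely many elements $\varphi \in \cB$ be given. For each $N$ there is a nonzero $d \in A$ of degree $o(N^2)$ such that the coefficients of $1, \delta, \dots, \delta^N$ in each $\iota(d)\varphi$ lie in $A$ and have degree $o(N^2)$.
\end{lemma}

\begin{proof}
By Riemann--Roch there are nonzero $d_i \in A$ such that $d_i, d_i Y_1, \dots, d_i Y_i$ have entries in $A_{H(i)}$, with $H(i) = o(i^2)$. Only monomials of weight at most $N' = C(N+1)$ contribute to the coefficients in question.

We use a device which is standard in the theory of $G$-functions. If $i_1 \geq i_2 \geq \cdots$ have sum at most $N'$, then $i_j \leq N'/j$. So $d = \prod_{j \leq N'} d_{\lfloor N'/j \rfloor}$ clears the denominators of all these monomials in the entries of the $Y_i$. The resulting elements of $A$ have degree at most $\sum_j H(\lfloor N'/j \rfloor) = o(N^2)$. Now apply $\iota$ and use (\ref{eq iota}).
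\end{proof}

\begin{lemma} \label{lemma heights}
After enlarging $\Sigma$, the bundle $\cV_L \otimes K((\delta))$ is defined over $\Frac \cB$.
\end{lemma}

\begin{proof}
We construct sections of $\cV$ near $\theta$ by applying $\iota$ to sections of $V$.

\emph{Step 1: extending $\iota$.} Spread $X \smallsetminus \{P_0\}$ out to a smooth affine curve $\Spec \cO_A$ over $A$. Since $\cO_A$ is smooth over $k[t]$, its identity map lifts to a homomorphism into the henselization of $\cO_A[\delta]$ along $(\delta)$ which sends $t$ to $t + \delta$. This is the lifting property of smooth algebras over henselian pairs \cite{Elk}. We obtain an extension $\iota : \cO_A \to \cO_A[[\delta]]$ of $\iota|_A$ whose values are algebraic over $F(X)(\delta)$.

The fields $F(X)$ and $K((x))$, and the field of meromorphic functions on $\Omega$, all have the $p$-basis $\{t, x\}$. Modulo $\delta^{p^j}$ we extend $\iota$ to each of them by linearity over $p^j$th powers. These extensions are ring homomorphisms, and they commute with $\Gamma$ and with expansion at $z_0$. They preserve holomorphy on $\Omega \smallsetminus \Gamma z_0$. Indeed, there one may locally replace $x$ by an \'etale coordinate $x' \in \cO_A$, and $\{t, x'\}$ is a $p$-basis for the holomorphic functions.

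It follows that if $f$ is $\rho$-equivariant with poles only on $\Gamma z_0$, then $\iota(f)$ is $\iota(\rho)$-equivariant with poles only on $\Gamma z_0$. Note that $\iota(\rho)$ is the expansion of $\rho_s$ at $\theta$.

\emph{Step 2: estimates.} Identify sections of $V$ over $X \smallsetminus \{P_0\}$ with their coordinate vectors $\nu \in F(X)^r \subset F((x))^r$. The equivariant function $f_\nu$ has expansion $\Psi(z_0) Y \nu$. Put $y(x) = I + \sum y_i x^i$ and
\[ \tilde\nu = y(x)^{-1} \, y(\iota(x)) \, \iota(\nu). \]
After the substitution $y_i \mapsto \iota(Y_i)$, this is the expansion of $\iota(f_\nu)$ in the frame given by the columns of $\iota(\Psi(z_0))\, y(x) \in \GL_r(K[[x, \delta]])$. We have $\tilde\nu \equiv \nu \pmod \delta$.

Choose $a$ such that $V(aP_0)$ is globally generated and has no $H^1$. For every $b > a$ and every standard basis vector $\mathbf{e}_l$, there is a section $\nu_{b,l} = x^{-b}(\mathbf{e}_l + O(x))$. We take all of these to be products of finitely many of them with powers of a single function $\psi = x^{-d}(1 + O(x))$ which is regular off $P_0$. We also fix a basis of $H^0(V(aP_0))$.

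For positive integers $C_1, C_2$, let $\cT_c$ be the set of series
\[ \sum_{i \in \mathbb{Z},\, j \geq 0} c_{ij} x^i \delta^j \qquad \text{with} \qquad c_{ij} \in \cR_{C_1 i + C_2 j + c}. \]
Then $\cT_c \cT_{c'} \subset \cT_{c + c'}$. We claim that for suitable $\Sigma, C_1, C_2$ we have
\begin{equation} \label{eq T}
x^b \tilde\nu_{b,l} \in \cT_0^r \ \text{ for all } b, l, \qquad \tilde\nu \in \cT_c^r \ \text{ for some $c$ and each $\nu$ in our basis}.
\end{equation}

Only finitely many rational functions are involved. They lie in one ring $\cO_A[1/h]$, and after enlarging $\Sigma$ this ring is contained in $A((x))$. At each point of $\Sigma$, the Gauss norm on a small circle around $x = 0$ is an absolute value on $F(X)$. Apply Eisenstein's theorem to the images of our functions under $\iota$, using these absolute values and the $x$-adic one. It shows that the coefficient of $x^i\delta^j$ vanishes unless $i \geq -C(j+1)$, and that it has poles of order at most $C_1 i + C(j+1)$. Here $C_1$ is any sufficiently large integer and $C$ depends on $C_1$.

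Taking $C_1$ and then $C_2$ large, we find that $\iota(x)/x$, $x^d \iota(\psi)$, and the entries of the finitely many chosen $x^b \iota(\nu_{b,l})$ lie in the ring $\cT_0$. So do the entries of $y(x)^{-1}$ and $y(\iota(x))$, and (\ref{eq T}) follows.

\emph{Step 3: removing poles.} Start with $\tilde\nu$ for a basis element $\nu$. Go through the terms $c_{ij} x^i \delta^j \mathbf{e}_l$ with $i < -a$ in lexicographic order of $(j, i)$, and remove each one by subtracting $c_{ij} \delta^j \tilde\nu_{-i,l}$. There are finitely many steps for each $j$, and none for $j = 0$. By (\ref{eq T}), every step preserves $\cT_c^r$.

After substitution, the limit is a section of $\cV(aP_0)$ over the formal neighborhood of $\theta$ which lifts $\nu$. In its expansion, the coefficient of each power of $x$ lies in $\cB^r$. By formal GAGA and Nakayama's lemma, these sections generate $\cV(aP_0)$ on $X_{K[[\delta]]}$. We conclude by Lemma \ref{lemma descent}(a).
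\end{proof}

\subsection{Rationality} \label{sec 3 rational}

\begin{lemma} \label{lemma rational}
Inside $K((\delta))$ we have $\Frac \cE \cap \Frac \cB \subset F(S)$.
\end{lemma}

\begin{proof}
Let $f = G_1/G_0 = \varphi_1/\varphi_0$ with $G_i \in \cE$ and $\varphi_i \in \cB$. By Lemma \ref{lemma descent}(b), it suffices to show that $f$ is algebraic over $F(\delta)$. Suppose that it is not.

Choose a nonzero $u \in K(S)$ whose only pole is $\theta$, of order $b$ say, and such that $\xi(s) u$ is regular along $\Sigma$. For large $\varrho$ we have $|u| \leq C e^{-\varrho}$ on the set $\{|\xi(s)| = e^\varrho\}$, which contains the Shilov boundary of $\bS_\varrho$. Choose $C_0$ with $\|\delta\|_\varrho \leq e^{C_0\varrho}$, and fix an integer $D \geq 16 b C_0$.

Let $J$ be a large integer, and put $N_0 = \lfloor DJ/4 \rfloor$. Apply Lemma \ref{lemma denominators} to the products $\varphi_1^i \varphi_0^{D-i}$ at order $N_0$. Let $H = o(J^2)$ be the resulting bound on degrees, taken to be at least $J$. We seek polynomials $p_i$ in $\delta$ of degree $< J$, with coefficients in $A_H$ and not all zero, such that
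\[ \varphi := \sum_{i = 0}^D p_i \, \varphi_1^i \varphi_0^{D-i} \equiv 0 \pmod{\delta^{N_0}}. \]
After multiplying by the unit $\iota(d)$, this is a linear system over $k$. It has $(D+1) J \dim A_H$ unknowns and at most $N_0 \dim A_{2H} \leq 3N_0 \dim A_H$ equations, so it has a nonzero solution.

Since $f$ is transcendental over $F(\delta)$, we have $\varphi = c\,\delta^N + \cdots$ with $c \neq 0$ and $N \geq N_0$. Lemma \ref{lemma denominators} at order $N$ shows that $c$ is a quotient of two elements of $A$ of degree $o(N^2)$. Therefore
\begin{equation} \label{eq Liouville}
\log |c| \geq -o(N^2).
\end{equation}

On the other hand, $G = \sum p_i G_1^i G_0^{D-i}$ equals $(G_0/\varphi_0)^D \varphi$. It vanishes at $\theta$ to order $N' = N + O(1)$, and its leading coefficient is a fixed nonzero multiple of $c$. The function $G^b u^{N'}$ is holomorphic on $\bS$, and the maximum principle on $\bS_\varrho$ gives
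\[ b \log |c| \leq b\,(H + C_0 J \varrho + C_D \varrho^2) - N'\varrho + O(N), \]
with $C_D$ independent of $J$ and $\varrho$. For large $J$ we have $bC_0 J \leq N'/2$. Taking $\varrho = \lfloor \epsilon N \rfloor$ with $\epsilon$ small and fixed, we get $\log |c| \leq -\epsilon' N^2$ for a fixed $\epsilon' > 0$. This contradicts (\ref{eq Liouville}) as $J \to \infty$.
\end{proof}

\subsection{Proof of the criterion} \label{sec 3 proof}

\begin{proof}[Proof (of Theorem \ref{thm criterion})]
Let $\mathfrak{M}$ be the moduli scheme over $F$ of stable bundles of rank $r$ and degree $0$ on $X$. The stack of such bundles is a $\mathbb{G}_m$-gerbe over it \cite{Mar}.

Suppose that $\rho$ has subquadratic height. By Lemmas \ref{lemma stable}, \ref{lemma growth}, and \ref{lemma heights}, the bundle $\cV_L$ defines a point of $\mathfrak{M}(L)$ whose affine coordinates lie in both $\Frac \cE$ and $\Frac \cB$. By Lemma \ref{lemma rational} this point is rational over $F(S)$. The obstruction to representing it by a bundle lies in the Brauer group of $F(S)$. By Tsen's theorem it vanishes after a finite extension of the constant field $F$. Hence $\rho$ is motivic.

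Conversely, let $(M, \tau)$ be as in Remark \ref{rmk tau}. Choose $P_0 \in X(F)$, enlarging $F$ if necessary, and let $B$ be the matrix of $\tau$ in a frame of $M$ near $P_0$. The corresponding matrix of equivariant functions satisfies $\Psi^\sigma = c\,\Psi B$ with $c \in L^\times$. So the series (\ref{eq Y}) for the family satisfies $Y = B(0) Y^\sigma B^{-1}$. Since $\sigma(x) = x^{q_0}$, iteration gives
\begin{equation} \label{eq product}
Y \equiv B(0) B^\sigma(0) \cdots B^{\sigma^{j-1}}(0) \, \big(B^{\sigma^{j-1}}\big)^{-1} \cdots B^{-1} \pmod{x^{q_0^j}}.
\end{equation}

Let $\theta_l \in \bS_{\varrho_0}$ be the point $a \mapsto a^{1/q_0^l}$. These points are distinct. So we may fix $l$ such that $M$, $\tau^{\pm 1}$, the frame, and the isomorphism $M_L \cong \cV_L$ all specialize at every $\theta_{l+i}$ with $i \geq 0$. Then (\ref{eq product}) can be evaluated at $\theta_l$, because the entries of $B^{\sigma^i}(\theta_l)$ are the $q_0^i$th powers of those of $B(\theta_{l+i})$.

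Each entry of $B^{\pm 1}$ is a quotient of two fixed elements of $\cO_{X,P_0} \otimes_k A$. Hence $B^{\sigma^i}(\theta_l)^{\pm 1}$ is a series in $x^{q_0^i}$, and when $q_0^i \leq N$ its coefficients up to $x^N$ have height $O(N)$, uniformly in $i$. There are $O(\log N)$ such factors. So the member of $\cV$ at $\theta_l$ is defined over $F^{1/q_0^l}$ and has $h_N(Y) = O(N \log N)$. Raising everything to the power $q_0^l$ gives the same statement for $\rho$ over $F$.
\end{proof}

\section{An algorithm to find the fixed points, and their transcendence} \label{sec 4}

Let $q \geq 3$ be a power of $p$, let $m = q + 1$, and assume that $k$ contains a primitive $m$th root of unity $\zeta$. Let $\lambda = (\alpha_1, \beta_1, \dots, \alpha_n, \beta_n)$ consist of $2n \geq 4$ distinct elements of $k[[t]]$. We assume that $\alpha_i \equiv \beta_i \equiv c_i \pmod t$ with $c_1, \dots, c_n \in k$ distinct, and we write $e_i = v(\beta_i - \alpha_i)$.

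We recall how the curve $X$ in (\ref{eq curve}) is uniformized; compare \cite[Ch.~IX]{GvdP} and \cite{Yel1, Yel2} for prime degrees. The cover $X \to \proj^1$ splits outside the $n$ residue discs, and above each disc it is connected of genus $0$. So $X = \Omega/\Gamma$ is a Mumford curve, and the lifts of the deck transformations form a free product $\Gamma_0 = \langle s_1 \rangle * \cdots * \langle s_n \rangle$ of cyclic groups of order $m$.

Choose a sheet in $\Omega$ above the complement of the discs, and choose the coordinate $z$ so that $x = z + O(1/z)$ on it. The generator $s_i$ attached to this sheet has fixed points $a_i \equiv b_i \equiv c_i \pmod t$ lying above $\alpha_i, \beta_i$, and it multiplies $(z - a_i)/(z - b_i)$ by $\zeta$.

\subsection{The algorithm and how it works} \label{sec 4 algorithm}

We identify a point $u \in \proj^1$ with the line spanned by the column vector $(u, 1)$.

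\begin{dfn} \label{dfn dual}
Two tuples $\ell, \ell' \in (\proj^1)^{2n}$ over a field containing $\lambda$ are \emph{$\lambda$-dual} if there is a $2 \times 2$ matrix $Z(x)$ of polynomials of degree $\leq n$ such that
\begin{enumerate}[(i)]
\item $\det Z$ is a nonzero constant multiple of $\prod_j (x - \lambda_j)$; and
\item each $Z(\lambda_j)$ has image $\ell_j$ and kernel $\ell_j'$.
\end{enumerate}
If $Z$ is monic, we write $\ell' = T_\lambda(\ell)$.
\end{dfn}

Replacing $Z$ by its adjugate shows that duality is symmetric. Moreover, the columns of $Z$ form a basis of the space of polynomial vectors $f$ of degree $\leq n$ with $f(\lambda_j) \in \ell_j$ for all $j$. Indeed, for such an $f$ the vector $\adj(Z) f$ has degree $\leq 2n$ and vanishes at every $\lambda_j$, so it is a constant vector times $\det Z$. Thus $\ell$ determines $\ell'$ up to $\PGL_2$. The leading coefficient of $Z$ is invertible, so there is exactly one monic choice of $Z$.

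\begin{algo} \label{algo}
Given the branch points $\lambda$ and an odd integer $N \geq 1$, proceed as follows.
\begin{enumerate}
\item Set $j = 1$ and $\ell^{(1)} = \lambda$.
\item If $j = N$, stop and return $\ell^{(N)}$.
\item Let $\lambda^{q^j}$ be the tuple of $q^j$th powers of the branch points. Solve the linear equations for the monic matrix $Z_j$ of degree $n$ whose images at the points of $\lambda^{q^j}$ are the lines $\ell^{(j)}$.
\item Let $\ell^{(j+1)} = T_{\lambda^{q^j}}(\ell^{(j)})$ be the tuple of its kernels. Increase $j$ by $1$ and return to Step 2.
\end{enumerate}
\end{algo}

\begin{thm} \label{thm algorithm}
Every step of Algorithm \ref{algo} is well defined, and the output satisfies
\[ \ell^{(N)} \equiv (a_1, b_1, \dots, a_n, b_n) \pmod{t^{(q^N - 1)\min_i e_i}}. \]
\end{thm}

To prove this, we interpret the tuples $\ell^{(N)}$ as parabolic structures on bundles. Let $\Omega_N$ be the set of ordinary points of the group obtained by raising the matrix entries of $\Gamma_0$ to the power $q^N$. We let $\Gamma_0$ act on $\Omega_N$ through this group. The quotient is $\proj^1$, with branch points $\lambda^{q^N}$. Since $q \equiv -1 \pmod m$, the generator $s_i$ multiplies
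\[ y_{i,N} = (z - a_i^{q^N})/(z - b_i^{q^N}) \]
by $\zeta^{(-1)^N}$. The map $\Omega_N \to \Omega_{N+1}$ given by $z \mapsto z^q$ is equivariant.

Let $a_i' \neq b_i'$ be elements of a complete extension of $K$. Define a representation $\rho'$ of $\Gamma_0$ by letting $s_i$ have eigenvalues $1$ and $\zeta$ on $\mathbf{a}_i = (a_i', 1)$ and $\mathbf{b}_i = (b_i', 1)$. The choice $(a_i', b_i') = (a_i, b_i)$ gives a lift $\rho$ of the inclusion $\Gamma_0 < \PGL_2(K)$.

Let $\Theta_{i,N}$ be the matrix function with eigenvalues $1$ and $y_{i,N}^{(-1)^N}$ on $\mathbf{a}_i$ and $\mathbf{b}_i$. It satisfies $\Theta_{i,N}(s_i z) = \rho'(s_i)\Theta_{i,N}(z)$. Let $E_N$ be the rank-$2$ bundle on $\proj^1$ whose sections are the $\rho'$-equivariant meromorphic functions $f$ on $\Omega_N$ such that $f$ is holomorphic off the orbits of the fixed points and $\Theta_{i,N}^{-1} f$ is holomorphic at both fixed points of $s_i$.

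The columns of $\Theta_{i,N}$ form a frame of $E_N$ near the $i$th pair of branch points. In this frame, we mark lines in the fibers at $(\alpha_i^{q^N}, \beta_i^{q^N})$: the lines $(\mathbf{a}_i, \mathbf{b}_i)$ if $N$ is odd, and $(\mathbf{b}_i, \mathbf{a}_i)$ if $N$ is even.

If $E_N$ is trivial, it has a unique global frame $\Psi_N$ with $\Psi_N(\infty) = I$. In that frame the marked lines form a tuple $\ell_N(\rho') \in (\proj^1)^{2n}$.

\begin{lemma} \label{lemma frobenius}
If $E_N$ and $E_{N+1}$ are trivial, then $\ell_{N+1}(\rho') = T_{\lambda^{q^N}}(\ell_N(\rho'))$. The monic matrix $Z_N$ of this duality satisfies
\begin{equation} \label{eq Psi}
\Psi_N(z) = \Psi_{N+1}(z^q) \adj Z_N(x) / W_N(x),
\end{equation}
where $W_N$ is $\prod_i (x - \beta_i^{q^N})$ for $N$ even and $\prod_i (x - \alpha_i^{q^N})$ for $N$ odd.
\end{lemma}

\begin{proof}
The matrix $\Psi_{N+1}(z^q)^{-1}\Psi_N(z)$ is $\Gamma_0$-invariant, so it is a rational function of $x$. It equals $I$ at infinity and is invertible away from the branch points. The local frames are related by $\Theta_{i,N+1}(z^q)^{-1}\Theta_{i,N}(z)$, which has eigenvalues $1$ and $y_{i,N}^{(-1)^N m}$ on $\mathbf{a}_i$ and $\mathbf{b}_i$. On the quotient, $y_{i,N}^m$ has a simple zero at $\alpha_i^{q^N}$ and a simple pole at $\beta_i^{q^N}$.

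So multiplying our matrix by $W_N$ gives a monic polynomial matrix of degree $n$ whose determinant has a simple zero at each branch point. The local description shows that its kernels there are the marked lines of $E_N$ and its images are those of $E_{N+1}$. Its adjugate is therefore $Z_N$.
\end{proof}

\begin{lemma} \label{lemma gluing}
Suppose that $|a_i'|, |b_i'| \leq 1$ and that $\epsilon := \max_i |b_i - a_i|^{q^N}/|b_i' - a_i'|$ is less than $1$. Then $E_N$ is trivial. If $N$ is odd and $\ell_N(\rho') = (u_i, u_i')_i$, then
\[ |u_i - a_i'| \leq \epsilon, \qquad |u_i' - b_i'| \leq \epsilon, \qquad \Big| \frac{u_i' - u_i}{b_i' - a_i'} - 1 \Big| \leq \epsilon. \]
For even $N$ the same holds with $a_i'$ and $b_i'$ exchanged.
\end{lemma}

\begin{proof}
Write $y = y_{i,N}$ and $\epsilon_i = (b_i - a_i)^{q^N}$, and take $r < 1$ close to $1$. The quotient $\Omega_N/\Gamma_0$ is glued from $U = \{|z - a_i^{q^N}| \geq r \text{ for all } i\}$ and $n$ closed discs
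\[ D_i = \{|y^m - 1| \geq |\epsilon_i|/r\}/\langle s_i \rangle. \]
The function $\epsilon_i/(y^m - 1)$ identifies $D_i$ with the disc of radius $r$ and sends the two branch points to $-\epsilon_i$ and $0$.

The bundle $E_N$ is trivial on $U$ and on each $D_i$, with transition matrices $\Theta_{i,N}$ on the boundary circles. There we have $|y^{\pm 1} - 1| = |\epsilon_i|/r$, and the projector onto $\mathbf{b}_i$ has norm $1/|b_i' - a_i'|$. So $\|\Theta_{i,N} - I\| \leq \epsilon/r < 1$.

The additive Mittag-Leffler decomposition on $\proj^1$ does not increase norms. Successive approximation therefore gives matrices $\Psi_N$ on $U$ and $G_i$ on $D_i$, all within $\epsilon/r$ of $I$, with $\Psi_N = \Theta_{i,N} G_i$ on the circles and $\Psi_N(\infty) = I$. Thus $E_N$ is trivial.

The marked lines are the images of $\mathbf{a}_i$ and $\mathbf{b}_i$ under the values of $G_i^{-1}$ at the two branch points. These two values differ by at most $\epsilon |\epsilon_i|/r^2 \leq \epsilon^2 |b_i' - a_i'|/r^2$. The estimates follow on letting $r \to 1$.
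\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm algorithm})]
For $\rho' = \rho$, Lemma \ref{lemma gluing} applies to every $N \geq 1$. In view of Lemma \ref{lemma frobenius}, it suffices to prove that $\ell_1(\rho) = \lambda$. Indeed, Lemma \ref{lemma gluing} with $N = 1$ then gives $v(b_i - a_i) = e_i$, and with general $N$ it gives the stated precision.

Let $\varphi$ be the result of applying the fractional linear transformation $\Psi_1(z^q)^{-1}$ to $z$. This function is $\Gamma_0$-invariant, so it is a rational function of $x$. We compute its degree using the covering in the previous proof with $N = 0$.

With $y = y_{i,0}$ we have $(z, 1) = (y\mathbf{b}_i - \mathbf{a}_i)/(y - 1)$. Let $G_i$ denote the matrix of that proof for $E_1$, pulled back by $z \mapsto z^q$. On the $i$th circle we get
\[ \Psi_1(z^q)^{-1} (z, 1) = (1 + y + \dots + y^q) \cdot G_i^{-1} \, \frac{y^m \mathbf{b}_i - \mathbf{a}_i}{y^m - 1}. \]
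The scalar factor is congruent to $1$. The remaining vector on the right is holomorphic and nowhere zero on $D_i$. The left side is nowhere zero on $U$ and has a simple pole at infinity. So these vectors span a subbundle of $\cO^2$ of degree $-1$, and $\varphi$ has degree $1$.

As $q \geq 3$, we have $\varphi = z + O(1/z)$, and so $\varphi = x$. Evaluating at $y = 0$ and $y = \infty$ shows that the marked lines of $E_1$ are $\alpha_i$ and $\beta_i$.
\end{proof}

\subsection{Transcendence of the fixed points} \label{sec 4 transcendence}

\begin{thm} \label{thm transcendence}
Assume that
\begin{enumerate}[(i)]
\item $n \geq 3$ and $p \nmid n - 1$;
\item $c_1, \dots, c_n \in \ff_q$; and
\item the number of pairs of maximal depth is less than $n$ and prime to $p$.
\end{enumerate}
If the branch points are algebraic, then some cross-ratio of the fixed points is transcendental, and $\Gamma$ is not conjugate to a group with algebraic entries.
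\end{thm}

When $p > n \geq 3$, condition (i) is automatic, and (iii) says only that the depths are not all equal. The proof requires three lemmas.

\begin{lemma} \label{lemma G}
Suppose that $\lambda \in F^{2n}$ and $2n < q^2$. Then $\rho|_\Gamma$ has subquadratic height on the curve $X_1 = \Omega_1/\Gamma$. If $2n < q$, its solutions are $G$-functions.
\end{lemma}

\begin{proof}
The curve $X_1$ is given by (\ref{eq curve}) with $\lambda^q$ in place of $\lambda$. The bundle $V_\rho$ is obtained from the pullback of $E_1 = \cO^2$ by elementary modifications along the marked lines $\ell^{(1)} = \lambda$ at the ramification points. So $V_\rho$ is defined over $F$, and $\Psi_1$ is an $F$-rational frame at the points above $x = \infty$.

Let $H_N$ be the largest height of an entry of $\ell^{(N)}$. The coefficients of $Z_N$ solve $2n$ linear equations, each of height at most $H_N + O(q^N)$. By Cramer's rule, the height of $Z_N$ is at most $2nH_N + O(q^N)$, and the same then holds for $H_{N+1}$. So $Z_N$ has height $O(N \max(2n, q)^N)$, and $O(q^N)$ if $2n < q$.

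By (\ref{eq Psi}), the expansion of $\Psi_1$ in the parameter $1/x$ is
\[ Y = \cdots \frac{\adj Z_3}{W_3}(x^{q^2}) \cdot \frac{\adj Z_2}{W_2}(x^{q}) \cdot \frac{\adj Z_1}{W_1}(x). \]
Only the factors with $q^{N-1} \leq J$ affect the coefficients up to order $J$. The denominators contribute polynomials in $\lambda$ of degree at most $qJ$. Summing the heights of the numerators gives $h_J(Y) = o(J^2)$, and $h_J(Y) = O(J)$ if $2n < q$.
\end{proof}

From now on we assume (i)--(iii). Suppose, for a contradiction, that $\lambda$ and all cross-ratios of the fixed points lie in $F$. A fractional linear transformation congruent to the identity sends $a_1, a_2, a_3$ to $c_1, c_2, c_3$. It sends the fixed points to elements $\tilde a_i, \tilde b_i \in F$. By Lemma \ref{lemma gluing}, the series $\tilde b_i - \tilde a_i$ and $\beta_i - \alpha_i$ have the same leading term.

Take $\Sigma$ large enough that these $2n$ elements lie in $A$ and their differences are units. Form the bundles $E_N$ over $\bS$, with $a_i' = \tilde a_i(s)$ and $b_i' = \tilde b_i(s)$. Lemma \ref{lemma gluing} applies for all $N \geq 1$ at the Gauss point of $\bS$ at which every nonzero $a(s)$ has absolute value $1$. So each $E_N$ is generically trivial, with distinct marked lines.

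Call a tuple $(u_i, u_i')_i$ \emph{normalized} if $u_i = c_i$ for $i = 1, 2, 3$. Let $\ell_N(s)$ be the normalized tuple equivalent under $\PGL_2$ to the marked lines of $E_N$. Its entries are meromorphic maps $\bS \to \proj^1$, and $\ell_N(s)$ and $\ell_{N+1}(s)$ are $\lambda^{q^N}$-dual.

\begin{lemma} \label{lemma ell rational}
The entries of $\ell_1(s)$ lie in $\proj^1(K(S))$.
\end{lemma}

\begin{proof}
By (ii) we have $2n \leq 2q < q^2$. The representation $\rho|_\Gamma$ is absolutely irreducible, because $\Gamma$ has no common fixed point, and we have conjugated it into $\GL_2(F)$. By Lemma \ref{lemma G} and Theorem \ref{thm criterion} it is motivic on $X_1$. So $\cV_L$ is defined over the algebraic closure of $K(S)$.

A stable bundle which is invariant under the cyclic group $\Gamma_0/\Gamma$ has exactly $m$ equivariant structures over an algebraically closed field. Hence the equivariant structure of $\cV_L$ is defined over the same field. It determines $E_1$ together with its marked lines, so the entries of $\ell_1(s)$ are algebraic over $K(S)$. Now apply Lemma \ref{lemma descent}(b).
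\end{proof}

We next compute the duality modulo $t$. Let $O$ be a $t$-adically complete domain containing $k[[t]]$. We say that $(u_i, u_i')_i \in O^{2n}$ has \emph{type $(r_i)_i$ at level $j$} if $u_i \equiv c_i \pmod t$ and
\[ (u_i' - u_i)/(\beta_i - \alpha_i)^{q^j} \]
lies in $O$ and reduces to $r_i \in O/tO$. Normalizing a tuple does not change its type. A tuple which has a type at level $j$ has type $0$ at level $j - 1$.

\begin{lemma} \label{lemma type}
Suppose that $\ell$ has type $(1 + \kappa_i)_i$ at level $j$, where the $\kappa_i$ and $\chi := 1 + \sum_i \kappa_i^{-1}$ are units of $O/tO$. Then $\ell$ has a $\lambda^{q^j}$-dual in $O^{2n}$ of type $(1 - \chi\kappa_i)_i$ at level $j$.
\end{lemma}

\begin{proof}
We look for polynomial vectors $(P, Q)$ of degree $\leq n$ with values in the given lines. For each pair, we replace the second equation by the divided difference of the two equations. The resulting system has coefficients in $O$. Put $R = P - xQ$. Since $c_i^{q^j} = c_i$, the system reduces modulo $t$ to
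\[ R(c_i) = 0, \qquad R'(c_i) - \kappa_i Q(c_i) = 0 \qquad (1 \leq i \leq n). \]
The left sides take arbitrary values as $R$ and $Q$ range over polynomials of degree $< n$. So every solution modulo $t$ lifts to a solution over $O$.

Put $\omega = \prod_i (x - c_i)$ and $G = \sum_i \kappa_i^{-1}(x - c_i)^{-1}$. Two solutions modulo $t$ are
\[ (R_0, Q_0) = (\omega, \ \omega G), \qquad (R_1, Q_1) = (x\omega, \ \omega(xG - \chi)), \]
and they satisfy $P_1 Q_0 - P_0 Q_1 = \chi\omega^2$. Lift them to $O$, and let $Z$ have columns $(P_0, Q_0)$ and $-(P_1, Q_1)$. Its determinant is nonzero, has degree $\leq 2n$, and vanishes at all points of $\lambda^{q^j}$. So $Z$ defines a duality.

The kernels of $Z$ are the values of $Q_1/Q_0$, whose denominator is a unit at these points. This function reduces to $x - \chi/G$, which has value $c_i$ and derivative $1 - \chi\kappa_i$ at $c_i$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm transcendence})]
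The function $t(s)$ is a coordinate on the residue disc of $S_K$ at the place $v$. Let $N$ be a large even integer such that $q^N$ is a power of $\#k$, and put $w = t(s)/t^{q^N}$. Let $O = k[[t]]\langle w \rangle$ be the ring of functions bounded by $1$ on the disc $|w| \leq 1$. Let $O'$ be the completed valuation ring at the Gauss point of this disc. Then $O/tO = k[w]$ and $O'/tO' = k(w)$.

We first work over $O'$. By the equality of leading terms noted above,
\[ (\tilde b_i(s) - \tilde a_i(s))/(\beta_i - \alpha_i)^{q^N} \equiv w^{e_i} \pmod t. \]
So Lemma \ref{lemma gluing} applies to $E_{N+1}$, and $\ell_{N+1}(s)$ has type $(w^{e_i})_i$ at level $N$. By Lemma \ref{lemma type}, the tuple $\ell_N(s)$ has type
\begin{equation} \label{eq bubble}
\big(1 - (w^{e_i} - 1)\chi(w)\big)_i, \qquad \text{where} \quad \chi(w) = 1 + \sum_{l=1}^n \frac{1}{w^{e_l} - 1},
\end{equation}
at level $N$. It therefore has type $0$ at level $N - 1$. Now apply Lemma \ref{lemma type} repeatedly with $\kappa_i = -1$ and $\chi = 1 - n$, which is nonzero by (i). We find that $\ell_j(s)$ has type $(2 - n)_i$ at level $j$ for all $1 \leq j < N$.

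We next show that these tuples have entries in the smaller ring $O$. By Lemma \ref{lemma ell rational}, the entries of $\ell_1(s)$ are rational functions. We have just seen that they are bounded by $1$ at the Gauss points of arbitrarily small discs around $t(s) = 0$. So they have no pole at that point, and they lie in $O$ once $N$ is large.

Suppose that $\ell_j(s) \in O^{2n}$ for some $j < N$. Then it has type $(2 - n)_i$ at level $j$ over $O$ as well. Lemma \ref{lemma type} applies over $O$ with $\kappa_i = 1 - n$ and $\chi = 1/(1 - n)$. Since the normalized dual is unique, we get $\ell_{j+1}(s) \in O^{2n}$. By induction $\ell_N(s) \in O^{2n}$. Hence the entries of (\ref{eq bubble}) are polynomials in $w$.

Write $\max_i e_i = p^a e'$ with $p \nmid e'$, and consider a primitive $e'$th root of unity. The function $1/(w^{e_l} - 1)$ has a pole of order $p^a$ there if $e_l$ is maximal, and at most a pole of smaller order otherwise. By (iii), the function $\chi$ has a pole of order exactly $p^a$ there, and some $e_i$ is not maximal. For this index, $(w^{e_i} - 1)\chi(w)$ still has a pole. This contradiction shows that some cross-ratio of the fixed points is transcendental.

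Finally, if a conjugate of $\Gamma$ had algebraic entries, then the fixed points of its nontrivial elements would be algebraic. The corresponding conjugate of $\Gamma_0$ permutes these points, so it would have algebraic entries and algebraic fixed points too.
\end{proof}

\begin{cor} \label{cor BD}
In every characteristic $p$, there is a Mumford curve over a global field which carries a stratified bundle of rank $2$ whose solutions are $G$-functions and whose monodromy is not conjugate to a representation with algebraic entries. In particular, no conjugate of its monodromy is motivic.
\end{cor}

\begin{proof}
Choose $n \geq 3$ with $p \nmid n - 1$, and choose $q > 2n$. Take $\lambda \in \ff_q[t]^{2n}$ with exactly one pair of maximal depth. Then apply Lemma \ref{lemma G} and Theorem \ref{thm transcendence}.
\end{proof}

\subsection{Examples} \label{sec 4 examples}

\begin{ex}
Let $p$ be odd. The curve
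\[ y^{p+1} = \frac{x(x-1)(x+1)}{(x - t)(x - 1 - t)(x + 1 - t^2)} \]
over $\ff_p(t)$ has genus $2p$ and depths $(1, 1, 2)$. By Theorem \ref{thm transcendence}, its Schottky group is not conjugate to a subgroup of $\PGL_2\big(\overline{\ff_p(t)}\big)$. For an example of prime degree, take $p = 2$, $q = 4$, and $n = 4$, with $\{c_i\} = \ff_4$ and depths $(1, 1, 1, 2)$. This gives cyclic covers of degree $5$ and genus $12$.
\end{ex}

\begin{ex} \label{ex algebraic}
The theorem can fail when the depths are equal. Suppose that $n \mid q - 1$, and let $\omega \in \ff_q$ be a primitive $n$th root of unity. Take $\alpha_i = \omega^i$ and $\beta_i = \omega^i(1 + t)$, so that
\[ y^{q+1} = \frac{x^n - 1}{x^n - (1+t)^n}. \]
By induction and the uniqueness of $Z_N$, we have $\ell^{(N)} = (\omega^i u_N, \omega^i u_N')_i$, and the off-diagonal entries of $Z_N$ are constant multiples of $x$ and $x^{n-1}$.

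For a matrix with image $u$ and kernel $\hat u$, the ratio of the upper right entry to the lower left entry is $-u\hat u$. Comparing the points $x = 1$ and $x = (1+t)^{q^N}$, we find that $R_N = u_N'/u_N$ satisfies
\[ R_1 = 1 + t, \qquad R_N R_{N+1} = (1+t)^{(2-n)q^N}. \]
Letting $N \to \infty$ through odd values, Theorem \ref{thm algorithm} gives $a_i = \omega^i a$ and $b_i = \omega^i b$, where
\[ b/a = (1+t)^{1 + (n-2)(q - q^2 + q^3 - \cdots)} = (1+t)^{\frac{(n-1)q + 1}{q+1}}. \]
So all cross-ratios of the fixed points are algebraic. By Lemma \ref{lemma G} and Theorem \ref{thm criterion}, a conjugate of $\rho|_\Gamma$ is motivic on $X_1$. The case $n = 2$ should be compared with Papikian's quaternionic modular curves, whose groups are generated by two torsion elements \cite{Pap}.
\end{ex}

\end{document}
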